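\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,braket,cite}
\usepackage[margin=0.75in]{geometry}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathcal{E}}

\title{Optimal Detection of Gravitational Waves using Rotating Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parametric resonance of phonons has been proposed as a way to make a Bose-Einstein condensate sensitive to continuous gravitational waves. We bound the sensitivity of any trapped gas of given size or kinetic energy whose atoms have a finite lifetime, allowing arbitrary interactions, entanglement, trap modulation and feedback. We then construct a detector that reaches the bound: an ideal condensate in a giant-vortex state of a harmonic trap whose frequency is half that of the wave. It needs no squeezing, is asymptotically optimal for circular polarization, and is within a factor $\sqrt2$ of the bound for linear polarization. We also show that atom loss limits resonant phonons in a box to a sensitivity independent of the speed of sound. At $500$ Hz, with the same atom number, size, lifetime and observation time, the vortex improves on this phonon limit by five orders of magnitude and reaches a strain of $2\times10^{-17}$ in a year. This remains above known sources. The smaller strains previously quoted for parametric resonance cannot be reached with realistic lifetimes.
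\end{abstract}

\section{Introduction}

Since the first observation of gravitational waves \cite{LIGO}, there has been sustained interest in small detectors that can be tuned to a chosen frequency. Their natural targets are continuous sources, such as spinning neutron stars and boson clouds, whose signals can be integrated for months. Ultracold atoms are attractive for this purpose because their motion can be controlled at the quantum level.

Sab\'in et al.\ \cite{Sabin} suggested reading the wave from the phonons of a Bose-Einstein condensate (BEC). The figure of merit is the quantum Fisher information $H_\epsilon$ for the strain amplitude $\epsilon$, which limits the uncertainty through $\Delta\epsilon\geq H_\epsilon^{-1/2}$ \cite{BC}. The original scheme requires very large squeezing \cite{RAM}. Robbins, Afshordi, Jamison and Mann \cite{RAJM} proposed to amplify the phonons by modulating the trap, and estimated a sensitivity of order $10^{-20}$ at $500$ Hz. Howl and Fuentes \cite{HF} proposed an interferometer between phonon modes and quoted $4.3\times10^{-21}$ at a higher frequency.

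There are reasons for caution. Sch\"utzhold \cite{Sch} bounded the phase acquired by a lossless condensate in terms of its energy, and noted that flowing condensates couple more directly to the wave. R\"atzel and Sch\"utzhold \cite{RS} showed that three-body loss degrades squeezed phonons long before the condensate disappears. Order-of-magnitude limits on compact quantum sensors are surveyed in \cite{Gaudio}. These works do not determine the best sensitivity of a lossy gas over all states and controls, or say how to reach it.

We address both questions here. For $N$ atoms of mass $m$ and lifetime $\tau$, held within a radius $R$ by a rigid trap and observing a circularly polarized wave of angular frequency $\Omega$ for a time $T\gg\tau$, the optimum is
\begin{equation}
\Delta\epsilon=\frac{2\hbar}{m\Omega^2R^2\sqrt{NT\tau}}
\label{headline}
\end{equation}
when $m\Omega R^2\gg\hbar$. No protocol does better, and a condensate circulating at $\Omega/2$ does this well. We obtain the corresponding optimum for a freely falling trap, which is the case treated in \cite{RAJM}. Two further bounds show how far phonons and slowly moving condensates fall short of it.

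Several ingredients are known. The inequality behind our bounds is an instance of the general theory of adaptive metrology under Markovian noise \cite{DCS,Zhou,WL}, and our continuous readout adapts the critically coupled cavity of \cite{Gor}. An antenna rotating at half the wave frequency goes back to Braginskii, Zel'dovich and Rudenko \cite{BZR}. Superfluid rings \cite{AC} and resonant atom interferometers \cite{Graham} have also been proposed, and Ito and Kitano \cite{IK} found that a large cyclotron wave function enhances the response of a trapped electron. What is new here, to our knowledge, is the set of limits for a condensate and the detector that attains the general one.

In Section \ref{sec:model} we set up the dynamics and the vortex resonance. Section \ref{sec:lossless} gives the sensitivity without loss. Section \ref{sec:loss} includes loss and contains the main results. Section \ref{sec:exp} discusses numbers and experimental demands, and Section \ref{sec:end} concludes. The longer derivations are in the appendices.

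\section{Bose-Einstein condensates in a gravitational wave}
\label{sec:model}

\subsection{Equation of Motion}

Consider a wave travelling along $z$, with a wavelength much larger than the apparatus and with $h_{xx}+ih_{xy}=\epsilon s(t)$, $h_{yy}=-h_{xx}$. We take $s=\cos\Omega t$ for linear polarization and $s=e^{i\Omega t}$ for circular polarization. The time average of $|s|^2$ is denoted $\sigma^2$, and equals $1/2$ and $1$ respectively. As in \cite{RAJM}, the frequency and phase are known and $\epsilon$ is to be estimated near zero.

Each atom acquires an energy $\epsilon g(t)$, whose form depends on how the trap responds to the wave \cite{Sch,GAS}. A \emph{rigid} trap is unaffected by the wave in the proper frame of the apparatus, and the atoms feel the tidal potential $-m\ddot h_{ij}x^ix^j/4$. A \emph{free} trap is unaffected in transverse-traceless coordinates, and the kinetic energy changes by $-h_{ij}p_ip_j/2m$. In the second case we take the interactions to be contact interactions, which do not change because the wave preserves volume. With $r^2=x^2+y^2$,
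\begin{align}
\text{rigid:}\quad g&=\frac{m\Omega^2}{4}\,\mathrm{Re}\big[s^*(x+iy)^2\big], & w&=\frac{m\Omega^2r^2}{4},\label{rigid}\\
\text{free:}\quad g&=-\frac{1}{2m}\,\mathrm{Re}\big[s^*(p_x+ip_y)^2\big], & w&=\frac{p_x^2+p_y^2}{2m}.\label{free}
\end{align}
In both cases $g^2\leq|s|^2w^2$, as is evident in the position or momentum representation. We characterize a detector by its mean atom number $N$ and an energy $\E$ such that, at all times,
\begin{equation}
\Big\langle\sum_{\rm atoms}w^2\Big\rangle\leq N\E^2 .
\label{resource}
\end{equation}
For a rigid trap $\E=m\Omega^2R^2/4$, where $R^4$ bounds the mean of $r^4$. For a free trap $\E$ is the root-mean-square transverse kinetic energy per atom.

Let $a_j$ annihilate an atom in the $j$th state of an orthonormal basis, and let $G=\sum_{jk}g_{jk}a_j^\dagger a_k$. The gas, together with any auxiliary apparatus, obeys
\begin{equation}
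\dot\rho=-\frac{i}{\hbar}\big[\mathcal H_0(t)+\epsilon G(t),\rho\big]+\gamma\sum_j\mathcal D[a_j]\rho+\mathcal L(t)\rho ,
\label{master}
\end{equation}
where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The second term describes atoms that are lost unobserved at the rate $\gamma=1/\tau$. The Hamiltonian $\mathcal H_0$ and the Lindblad generator $\mathcal L$ are arbitrary but independent of $\epsilon$, as is the initial state. We also allow arbitrary $\epsilon$-independent instantaneous operations. This covers interactions, trap modulation, further damping, measurement with feedback, error correction and reloading. The symbol $H_\epsilon$ refers to the whole campaign of duration $T$, taken to be a whole number of wave periods.

\subsubsection{Resonance}
\label{sec:res}

Take noninteracting atoms in a trap that is harmonic and isotropic in the $xy$ plane, with frequency $\omega=\Omega/2$. The axial motion decouples. Let $b_\pm$ be the circular ladder operators, so that $L_z=\hbar(b_+^\dagger b_+-b_-^\dagger b_-)$, and let $d^2=\hbar/m\omega$. In the interaction picture
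\begin{equation}
x+iy=d\,(b_+^\dagger e^{i\omega t}+b_-e^{-i\omega t}),\qquad
p_x+ip_y=\frac{i\hbar}{d}\,(b_+^\dagger e^{i\omega t}-b_-e^{-i\omega t}),
\end{equation}
and therefore
\begin{equation}
g_I(t)=\frac{\lambda\hbar\omega}{2}\,s^*(t)\,\big(b_+^\dagger e^{i\omega t}\pm b_-e^{-i\omega t}\big)^2+\text{h.c.}
\end{equation}
The upper sign and $\lambda=1$ apply to a rigid trap, and the lower sign and $\lambda=1/2$ to a free trap. The operator $g_I$ is periodic with the wave. Its average over a period is
\begin{equation}
\bar g=\frac{\lambda\hbar\omega}{2}\,(b_+^2+b_+^{\dagger2})\quad\text{(circular)},\qquad
\bar g=\frac{\lambda\hbar\omega}{4}\,(b_+^2+b_-^2+\text{h.c.})\quad\text{(linear)}.
\label{gbar}
\end{equation}
The wave thus drives a parametric resonance of each atom.

Let $\ket n\propto(x+iy)^ne^{-r^2/2d^2}$ be the vortex state with $n$ quanta in $b_+$ and none in $b_-$. We condense the atoms in the orbital
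\begin{equation}
\phi=\frac1{\sqrt M}\sum_{j=0}^{M-1}\ket{\ell+4j}.
\label{phi}
\end{equation}
For $M=1$ this is a single giant vortex. For $1\ll M\ll\ell$ it consists of four wave packets on a circle of radius $d\sqrt\ell$.

The operator $r^4$ commutes with $L_z$, and $\bra nr^4\ket n=d^4(n+1)(n+2)$. The momentum distribution is the position distribution rescaled by $m\omega$. Hence $\phi$ has
\begin{equation}
\E=\lambda\hbar\omega\,\big\langle(n+1)(n+2)\big\rangle^{1/2}\leq\lambda\hbar\omega(\ell+4M).
\end{equation}
The operator $b_+^4$ connects $M-1$ pairs of terms in \eqref{phi}, each with matrix element at least $\ell^2$, so
\begin{equation}
\big\|(b_+^2+b_+^{\dagger2})\phi\big\|^2=2\langle n^2+n+1\rangle+2\langle b_+^4\rangle\geq4\ell^2\Big(1-\frac1{2M}\Big).
\end{equation}
For linear polarization, the $b_-$ terms in \eqref{gbar} add an orthogonal component to $\bar g\phi$. For either polarization and either trap we obtain
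\begin{equation}
\|\bar g\phi\|^2\geq Q\,\sigma^4\E^2,\qquad Q=\frac{1-1/2M}{(1+4M/\ell)^2}.
\label{Q}
\end{equation}
Choosing $M\simeq\sqrt\ell/4$ gives $Q=1-O(\ell^{-1/2})$. A single vortex has $Q\simeq1/2$.

Let $\Pi$ project onto the states with $L_z/\hbar\equiv\ell+2\pmod4$, which we call the dark sector. Since $g_I$ changes $L_z$ by $\pm2\hbar$,
\begin{equation}
\Pi\phi=0,\qquad\Pi g_I\phi=g_I\phi .
\label{dark}
\end{equation}
To first order, the entire effect of the wave is to transfer atoms into a sector that was empty.

\subsubsection{Phonons and non-linearities}
\label{sec:phon}

For comparison, consider the detector of \cite{RAJM}: a uniform condensate in a free box with chemical potential $\mu=mc_s^2$, exposed to a linearly polarized wave. In Bogoliubov theory, a standing wave with atomic operator $a_k=(X_k+iP_k)/\sqrt2$ has energy
\begin{equation}
\mathcal H_k=\frac{\hbar e_k}{2}(X_k^2+P_k^2)+\mu X_k^2,\qquad e_k=\frac{\hbar k^2}{2m},\qquad\omega_k^2=e_k\Big(e_k+\frac{2\mu}{\hbar}\Big).
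\label{bog}
\end{equation}
Equation \eqref{free} becomes
\begin{equation}
G=-\cos\Omega t\sum_k\hbar e_k\,\frac{k_x^2-k_y^2}{k^2}\,a_k^\dagger a_k .
\label{Gph}
\end{equation}
If $e_k$ is modulated and $\hbar e_k\ll\mu$, the phase quadrature $P_k$ obeys the Mathieu equation of \cite{RAJM}. That work retains one mode with $\omega_k\simeq\Omega/2$. We retain any set of modes with $\omega_k\leq\omega_{\max}$, and impose the same condition for linearity,
\begin{equation}
E(t)=\sum_k\langle\mathcal H_k\rangle\leq\eta N\mu,\qquad\eta=0.05 .
\label{cap}
\end{equation}
The vortex of Section \ref{sec:res} is not subject to \eqref{cap}, because its equation of motion is linear at any amplitude.

\section{Estimating the sensitivity to gravitational waves}
\label{sec:lossless}

We first set $\gamma=0$. After a time $t$ equal to a whole number of periods, the interaction-picture propagator is $1-i\epsilon t\bar G/\hbar+O(\epsilon^2)$, where $\bar G$ is $\bar g$ summed over atoms. No rotating-wave approximation is involved. A pure state then has Fisher information $4t^2\,\mathrm{Var}(\bar G)/\hbar^2$ per run. For $N$ atoms in $\phi$ this is $4Nt^2\|\bar g\phi\|^2/\hbar^2$.

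Entanglement improves the scaling. Define $\phi_\pm=(\phi\pm\bar g\phi/\|\bar g\phi\|)/\sqrt2$. These orbitals are orthonormal, and $\bar g$ has mean $\pm\|\bar g\phi\|$ in them. For $N\geq3$, neither $\bar G$ nor $\bar G^2$ connects the two branches of $(\phi_+^{\otimes N}+\phi_-^{\otimes N})/\sqrt2$, so this state has $\mathrm{Var}(\bar G)\geq N^2\|\bar g\phi\|^2$. Over $T/t$ runs it gives
\begin{equation}
H_\epsilon\geq\frac{4Q\sigma^4\E^2N^2Tt}{\hbar^2}.
\label{noon}
\end{equation}
With the parameters of Section \ref{sec:exp} and $t=3$ s, this is a sensitivity of $2\times10^{-22}$ in a free trap. The vortex therefore improves on the $10^{-20}$ of \cite{RAJM} when atom loss is ignored in both. Neither figure survives the inclusion of loss, to which we now turn.

\section{Damping and atom loss}
\label{sec:loss}

\subsection{The Quantum Limit}

In Appendix \ref{app:bound} we prove that every protocol described by \eqref{master} satisfies
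\begin{equation}
H_\epsilon\leq\frac{4\tau}{\hbar^2}\int_0^T\Big\langle\sum_{jk}(g^2)_{jk}\,a_j^\dagger a_k\Big\rangle\,dt .
\label{lemma}
\end{equation}
The right-hand side involves only the one-body density matrix, so correlations between atoms cannot raise it. Inserting $g^2\leq|s|^2w^2$ and \eqref{resource} gives
\begin{equation}
\Delta\epsilon\geq\frac{\hbar}{2\sigma\E\sqrt{NT\tau}} .
\label{limit}
\end{equation}
No mean-field or Bogoliubov approximation enters this result.

A gas that moves slowly obeys a stronger limit. Consider a linearly polarized wave and a rigid trap that confines the atoms to $r\leq R$, and suppose that the mean total kinetic energy never exceeds $Nmv^2/2$. Allow arbitrary operations at the turning points of the wave, where $\dot s=0$, including the initial preparation and the final measurement. Between these instants allow any \emph{local} operation: external potentials, position-dependent interactions and spin rotations, density measurements, and contact losses. Appendix \ref{app:slow} shows that
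\begin{equation}
\Delta\epsilon\geq\frac{\sqrt2\,\hbar}{m\Omega Rv\sqrt{NT\tau}} .
\label{slow}
\end{equation}
This coincides with \eqref{limit} at $v=\Omega R/2$, which is the speed of the atoms in the vortex. For a repulsive condensate near its ground state, $v$ is at most of order $c_s$. Such a condensate misses the optimum by at least a factor of order $\Omega R/2c_s$, whichever of its modes are used.

\subsection{Reaching the Limit}
\label{sec:reach}

We feed the orbital $\phi$ coherently to compensate the loss. At the same time we remove atoms from the dark sector at an additional rate $\gamma$ and count them. In the interaction picture, the feed is the Hamiltonian $\frac{i}{2}\hbar\gamma\sqrt N(a_\phi^\dagger-a_\phi)$. Both operations are allowed by \eqref{master}. The dynamics is linear, so the gas remains in a coherent state, whose wave function obeys
\begin{equation}
\dot\Psi=-\frac{i\epsilon}{\hbar}\,g_I(t)\Psi-\frac\gamma2(1+\Pi)\Psi+\frac\gamma2\sqrt N\,\phi .
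\end{equation}
The counts are Poissonian with rate $\gamma\|\Pi\Psi\|^2$.

Write $\Psi=\sqrt N\phi+\epsilon\Psi_1+O(\epsilon^2)$. By \eqref{dark}, $\Psi_1$ lies in the dark sector and satisfies
\begin{equation}
\dot\Psi_1=-\gamma\Psi_1-\frac{i\sqrt N}{\hbar}\,g_I(t)\phi .
\end{equation}
After a transient of duration of order $\tau$ the solution is periodic, with time average $-i\sqrt N\,\bar g\phi/\hbar\gamma$. The time average of $\|\Psi_1\|^2$ is at least the squared norm of this vector. For $T\gg\tau$ the mean number of counts is therefore $C\epsilon^2$, with
\begin{equation}
C\geq\frac{NT\tau}{\hbar^2}\,\|\bar g\phi\|^2 .
\end{equation}

To resolve the sign of the signal we add a known perturbation $\epsilon_bG(t)$, with $|\epsilon|\ll|\epsilon_b|\ll\hbar/\E\tau$. In a rigid trap this is a weak elliptical modulation of the potential, acting as a local oscillator. A Poisson variable with mean $C(\epsilon+\epsilon_b)^2$ has Fisher information $4C$, and its maximum-likelihood estimator is efficient when the number of counts is large. With \eqref{Q}, counting atoms achieves
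\begin{equation}
\Delta\epsilon\leq\frac{\hbar}{2\sqrt Q\,\sigma^2\E\sqrt{NT\tau}} .
\label{achieve}
\end{equation}
This exceeds the lower bound \eqref{limit} by the factor $1/(\sigma\sqrt Q)$. As $\ell\to\infty$ the factor tends to $1$ for circular polarization and to $\sqrt2$ for linear polarization, in both kinds of trap. For a rigid trap and circular polarization, \eqref{limit} and \eqref{achieve} together establish \eqref{headline}.

The feed is not essential. One can prepare $N$ atoms in $\phi$, wait a whole number of periods $t$, and count the dark sector. Each atom is counted with probability $(\epsilon+\epsilon_b)^2t^2e^{-\gamma t}\|\bar g\phi\|^2/\hbar^2$. Repeating this with $t\simeq\tau$ increases \eqref{achieve} by a factor $\sqrt e\simeq1.65$.

\subsection{Squeezing and Parametric Resonance}

We now apply \eqref{lemma} to the phonon detector of Section \ref{sec:phon}. In Bogoliubov theory, three-body loss with $\dot n=-K_3n^3$ has the same form as the loss term in \eqref{master}, with rate $3K_3n^2$ \cite{RS}. It can therefore be included in $\gamma$ here.

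Equation \eqref{bog} implies $\hbar e_k\,a_k^\dagger a_k\leq\mathcal H_k$ and $e_k\leq\hbar\omega_k^2/2\mu$. Using these with \eqref{Gph},
\begin{equation}
H_\epsilon\leq4\tau\int_0^T\cos^2\Omega t\,\sum_ke_k^2\langle a_k^\dagger a_k\rangle\,dt
\leq\frac{2\tau\omega_{\max}^2}{\mu}\int_0^TE(t)\cos^2\Omega t\,dt .
\label{Hph}
\end{equation}
The condition \eqref{cap} then gives
\begin{equation}
\Delta\epsilon\geq\frac1{\omega_{\max}\sqrt{\eta NT\tau}}=\frac2{\Omega\sqrt{\eta NT\tau}}\qquad\text{for }\omega_{\max}=\frac\Omega2 .
\label{phlimit}
\end{equation}
This holds for every phonon state, Gaussian or not, and for every modulation that respects these restrictions. The speed of sound has dropped out. If three-body loss dominates, then $N\tau\propto1/n$ at fixed volume, so raising the density makes the limit worse.

The bound is sharp to within a factor of two. Appendix \ref{app:phonon} shows that, for $\gamma\ll\omega_k\ll\mu/\hbar$, a coherent sound wave with energy $\eta N\mu$ achieves twice the value in \eqref{phlimit}, with no squeezing and no modulation. Parametric resonance can improve on such a wave by at most that factor.

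Equation \eqref{Hph} also shows where the earlier estimate fails. For a modulation of relative depth $a$, the phonon energy grows as $e^{\pi aN_c}$ after $N_c$ cycles. Ref.~\cite{RAJM} finds $\Delta\epsilon\propto e^{-\pi aN_c}$, whereas \eqref{Hph} permits at best $e^{-\pi aN_c/2}$. In that work damping rescales the Fisher information and the lifetime restricts the length of a run. The noise that accompanies loss is omitted, and it is this noise that fills in the squeezed quadrature \cite{RS}.

A model with only zero-temperature phonon damping would not reveal the limit, since a squeezing parameter can then be estimated with Heisenberg scaling by error correction \cite{Gor}. The limit arises because the wave couples to $a_k^\dagger a_k$, while atom loss acts through $a_k$ itself.

For linear polarization and $Q\simeq1$, the ratio of \eqref{phlimit} to \eqref{achieve} is
\begin{equation}
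\frac{\Delta\epsilon_{\rm phonon}}{\Delta\epsilon_{\rm vortex}}\geq\frac{\lambda\ell}{\sqrt\eta},\qquad\ell\simeq\frac{m\Omega R^2}{2\hbar},
\label{gain}
\end{equation}
at equal $N$, $T$ and $\tau$. The vortex stores more energy than the phonons. If we instead reduce its atom number to $\eta N\mu/\hbar\omega\ell$, so that the energies are equal, the ratio is still at least $\lambda\sqrt{\ell\mu/\hbar\omega}$.

\subsection{Interactions}

The optimal detector is an ideal gas, but rotation also helps an interacting condensate. Consider a thin rigid ring of radius $R$ in which the condensate flows with angular velocity $\omega_r$. Its quadrupole phonons have frequency $2c_s/R$ in the co-rotating frame, and the wave drives them directly when $\Omega=2\omega_r+2c_s/R$. Direct driving of condensates is discussed in \cite{Sch,RHLF}. Appendix \ref{app:phonon} shows, in Bogoliubov theory and for $\gamma\ll2c_s/R\ll\mu/\hbar$, that measuring these phonons gives
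\begin{equation}
\Delta\epsilon=\frac{4\sqrt2\,c_s}{\Omega^2R\sqrt{NT\tau}}
\label{ring}
\end{equation}
for linear polarization. At equal $N$, $T$ and $\tau$ this improves on \eqref{phlimit} by the factor $(\Omega R/2c_s)/\sqrt{2\eta}$. The scheme needs neither squeezing nor a vanishing scattering length.

\section{Experimental Implementation}
\label{sec:exp}

\subsection{Observable Sources}

We adopt the benchmark of \cite{RAJM}: ${}^{39}$K at density $10^{20}$ m$^{-3}$ in a cube of side $500\ \mu$m, so that $N=1.25\times10^{10}$, with $c_s=5$ cm/s, $\Omega/2\pi=500$ Hz and $T=1$ yr. We set $\tau=3$ s, the lifetime assumed there. A vortex whose diameter equals the side of the cube has $R=250\ \mu$m and $\ell=6.0\times10^4$. With $M=60$ it has $Q>0.98$. Table \ref{tab} evaluates our formulas for these values.

\begin{table}[h]
\centering
\begin{tabular}{lllc}
\hline
Detector & Trap & Equation & $\Delta\epsilon$\\
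\hline
\multicolumn{4}{l}{\emph{Atom loss ignored}}\\
Parametric resonance & free & Ref.~\cite{RAJM} & $\sim10^{-20}$\\
Entangled vortex, $3$ s runs & free & \eqref{noon} & $2\times10^{-22}$\\
\hline
\multicolumn{4}{l}{\emph{Atom lifetime $\tau=3$ s}}\\
Resonant phonons, any state or modulation & free & \eqref{phlimit} & $\geq2.6\times10^{-12}$\\
Vortex, pulsed & free & $\sqrt e\,\times$\eqref{achieve} & $3.2\times10^{-17}$\\
Vortex, continuous & free & \eqref{achieve} & $2.0\times10^{-17}$\\
Vortex, continuous & rigid & \eqref{achieve} & $1.0\times10^{-17}$\\
Any gas with $R=250\ \mu$m & rigid & \eqref{limit} & $\geq6.9\times10^{-18}$\\
\hline
\end{tabular}
\caption{Sensitivity to a linearly polarized $500$ Hz wave after one year.}
\label{tab}
\end{table}

In the free trap, the gain over resonant phonons is $1.3\times10^5$ at equal atom number. At equal energy the vortex contains only $10^7$ atoms, and the gain is $4\times10^3$. Admitting all phonons up to $\hbar\omega_{\max}=\mu$ would lower the phonon bound only to $2.7\times10^{-15}$. For resonant phonons to reach $10^{-20}$, the lifetime would have to exceed $2\times10^{17}$ s. The interacting ring \eqref{ring}, with the same radius and $c_s=0.5$ cm/s, gains a factor of about $250$ at equal atom number.

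The interferometer of \cite{HF} uses the rigid coupling. Its example has $4.4\times10^8$ atoms of ${}^7$Li in a $5$ mm trap, $\Omega=2.53\times10^4$ s$^{-1}$, and ten detectors running for a year. The quoted mode numbers imply $c_s=7.8$ cm/s. Taking $R=5$ mm and a kinetic energy of at most $\mu$ per atom, \eqref{slow} gives $\Delta\epsilon\geq2.5\times10^{-18}\sqrt{1\,\mathrm s/\tau}$ for runs that begin and end at turning points. The quoted $4.3\times10^{-21}$ would then require a one-body lifetime above $3\times10^5$ s.

The continuous sources surveyed in \cite{RAJM} have strains of $10^{-21}$ or less. At the benchmark values of $m$, $N$, $\Omega$, $T$ and $\tau$, the limit \eqref{limit} says that a rigid detector needs $R\geq2$ cm to reach $10^{-21}$, however its atoms are entangled. Interferometers whose light is referenced to distant mirrors couple to the wave differently and are not covered by this statement.

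\subsection{Experimental Design}

The dominant technical noise identified in \cite{RAJM} is fluctuation of the trap intensity, which mimics the signal in a single phonon mode. The vortex has a selection rule against it. Any one-body perturbation that is invariant under a quarter turn about $z$ commutes with $\Pi$. Whatever its size and time dependence, it produces no counts when $\epsilon=\epsilon_b=0$. This includes common fluctuations of the trap strength and axially symmetric anharmonicity. Such perturbations can change the response to a signal, but cannot create one. Quadrupolar fluctuations at $\Omega$ are not rejected, including the quadrupolar part of the shot noise of an optical trap. We have not budgeted for them.

The remaining demands are severe, and the following figures are only estimates. The atoms move at $0.39$ m/s. Angular momenta of about $4\times10^4\hbar$ per atom have been reached in ring guides \cite{Pandey}, though at much lower speed and not in the state \eqref{phi}. Supersonic rings \cite{Guo} and continuous condensation \cite{Chen} have been demonstrated separately. The ideal-gas description should hold when the mean-field energy is below $\hbar\gamma$. For $10^7$ atoms in a single vortex of height $500\ \mu$m, this calls for a scattering length below about $0.05$ Bohr radii. The scattering length of ${}^{39}$K can be tuned through zero \cite{Fattori}, but the full benchmark atom number tightens this requirement a thousandfold, and $M>1$ tightens it further. The response is also narrow, with a bandwidth of order $\gamma$.

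\section{Conclusion and Future Prospects}
\label{sec:end}

We have found the best sensitivity of a lossy trapped gas to a circularly polarized continuous wave, and determined it to within $\sqrt2$ for linear polarization. It is reached by unentangled atoms circulating at half the wave frequency. Phonon parametric resonance falls short of it by at least the factor \eqref{gain}, and improves on an ordinary sound wave by at most a factor of two.

Three problems remain. The first is to close the factor $\sqrt2$ for linear polarization. The second is to treat three-body loss beyond Bogoliubov theory: the bounds \eqref{limit} and \eqref{slow} hold in its presence, but use only the one-body lifetime. The third is to find how closely an interacting condensate can approach \eqref{limit} with practical controls. None of these would bring a sub-millimetre rigid detector with the benchmark parameters within reach of known sources. That requires a larger radius, more atoms or a longer lifetime, of which the radius is by far the most effective.

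\appendix

\section{Sensitivity in the Presence of Loss}
\label{app:bound}

We prove \eqref{lemma} by a Heisenberg-picture version of the argument of Wan and Lasenby \cite{WL}. Let $\rho$ and $\rho'=\partial_\epsilon\rho$ be evaluated at $\epsilon=0$, and let $\Lambda$ solve $\rho'=\frac12\{\rho,\Lambda\}$. For Hermitian $O$,
\begin{equation}
f\equiv2\,\Tr(\rho'O)-\Tr(\rho O^2)=\Tr(\rho\Lambda^2)-\Tr\big[\rho(O-\Lambda)^2\big].
\end{equation}
Since $H_\epsilon=\Tr(\rho\Lambda^2)$, the Fisher information is the supremum of $f$ over $O$.

Fix $O$ at time $T$ and evolve it backwards by $\dot O=-\mathcal M^\dagger O$, where $\mathcal M$ is the generator of \eqref{master} at $\epsilon=0$. We have $\dot\rho'=\mathcal M\rho'-(i/\hbar)[G,\rho]$, and
\begin{equation}
\mathcal M^\dagger(O^2)-(\mathcal M^\dagger O)O-O(\mathcal M^\dagger O)=\sum_L[O,L]^\dagger[O,L],
\end{equation}
where the sum runs over all jump operators. The Hamiltonian $\mathcal H_0$ cancels in this identity. Dropping the nonnegative terms that come from $\mathcal L$, and writing $C_j=[O,a_j]$,
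\begin{equation}
\dot f\leq-\frac{2i}{\hbar}\big\langle[O,G]\big\rangle-\gamma\sum_j\langle C_j^\dagger C_j\rangle .
\end{equation}
Define $B_j=\sum_kg_{jk}a_k$. Because $g$ is Hermitian, $[O,G]=\sum_j(B_j^\dagger C_j-C_j^\dagger B_j)$. Completing the square with $Y_j=\sqrt\gamma\,C_j-2iB_j/\hbar\sqrt\gamma$ gives
\begin{equation}
\dot f\leq\frac4{\hbar^2\gamma}\sum_j\langle B_j^\dagger B_j\rangle-\sum_j\langle Y_j^\dagger Y_j\rangle
\leq\frac{4\tau}{\hbar^2}\sum_{jk}(g^2)_{jk}\langle a_j^\dagger a_k\rangle .
\end{equation}

Across an instantaneous channel $\Phi$, $f$ changes by $-\langle\Phi^\dagger(O^2)-(\Phi^\dagger O)^2\rangle$, which is nonpositive by the Kadison--Schwarz inequality. Initially $\rho'=0$, so $f(0)\leq0$. Integrating and taking the supremum over $O$ proves \eqref{lemma}. The argument uses no commutation relations among the $a_j$. It therefore holds unchanged under any cutoff on the numbers of modes and atoms, with a constant that does not depend on the cutoff.

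\section{Slow Condensates}
\label{app:slow}

For linear polarization in a rigid trap, $g=-\frac m4\ddot s\,(x^2-y^2)$. Define
\begin{equation}
F(t)=-\frac m4\,\dot s\sum_{\rm atoms}(x^2-y^2),\qquad U=e^{-i\epsilon F/\hbar},\qquad\tilde\rho=U^\dagger\rho\,U .
\end{equation}
At the turning points $U=1$. Operations performed there remain independent of $\epsilon$, and the final states $\tilde\rho$ and $\rho$ have the same Fisher information.

Between turning points, $U$ multiplies the atomic field by a position-dependent phase. It commutes with the local operations listed above \eqref{slow}. It multiplies the jump operators of one-body and contact losses by phases, which leaves their dissipators unchanged. The only term of $\mathcal H_0$ that transforms is the kinetic energy. To first order in $\epsilon$, $\tilde\rho$ therefore obeys \eqref{master} with $G$ replaced by $G-\dot F+(i/\hbar)[F,\mathcal H_0]$. Since $\dot F=G$, the new one-body coupling is
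\begin{equation}
\tilde g=\frac{\dot s}2\,(xp_x-yp_y).
\end{equation}
This form of the coupling also appears in \cite{Sch}.

For a wave function supported in $r\leq R$, we have $|(x\partial_x-y\partial_y)\psi|\leq R|\nabla\psi|$ pointwise. Hence $\sum_{\rm atoms}\langle\tilde g^2\rangle\leq\dot s^2R^2Nm^2v^2/4$. The time average of $\dot s^2$ is $\Omega^2/2$, so \eqref{lemma} gives $H_\epsilon\leq m^2\Omega^2R^2v^2NT\tau/2\hbar^2$, which is \eqref{slow}.

\section{Phonon Readout}
\label{app:phonon}

Consider one mode of \eqref{bog} with $\gamma\ll\omega_k\ll\mu/\hbar$. We work to leading order in these ratios. The variables $q=X_k\sqrt{\omega_k/e_k}$ and $p=P_k\sqrt{e_k/\omega_k}$ obey $\dot q=\omega_kp$ and $\dot p=-\omega_kq$, and have variance $1/2$ in the phonon vacuum. Loss adds variance to each of $X_k$ and $P_k$ at the rate $\gamma/2$. Averaged over an oscillation, each co-rotating quadrature gains variance at the rate
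\begin{equation}
D=\frac\gamma4\Big(\frac{\omega_k}{e_k}+\frac{e_k}{\omega_k}\Big)\simeq\frac{\gamma\mu}{2\hbar\omega_k}\gg\gamma ,
\end{equation}
in agreement with \cite{RS}.

A resonant term of amplitude $\epsilon u$ in $\dot q$ or $\dot p$ displaces one co-rotating quadrature by $\epsilon ut/2$, for $\omega_k^{-1}\ll t\ll\tau$. Starting from a coherent state and measuring that quadrature gives Fisher information $(ut/2)^2/(\frac12+Dt)$. Choosing also $t\gg1/D$ and repeating $T/t$ times,
\begin{equation}
H_\epsilon=\frac{u^2T}{4D}.
\label{drive}
\end{equation}

\paragraph{Box.} Take $k$ along $x$, $\omega_k=\Omega/2$, and a sound wave $p=A\cos\omega_kt$ with $\hbar\omega_kA^2/2=\eta N\mu$. Equation \eqref{Gph} adds $-\epsilon\omega_kp\cos\Omega t$ to $\dot q$. Its contribution to $\dot p$ is smaller by $(e_k/\omega_k)^2$. The resonant part has $u=\omega_kA/2$, so \eqref{drive} gives $H_\epsilon=\eta N\Omega^2T\tau/16$. This is twice the uncertainty in \eqref{phlimit}.

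\paragraph{Ring.} Assume that the transverse motion is frozen, and let $\theta$ be the co-rotating angle. A circularly polarized wave gives the potential $\epsilon\E\cos(2\theta-\nu t)$, with $\E=m\Omega^2R^2/4$ and $\nu=\Omega-2\omega_r$. Apart from its winding phase, the relevant part of the field is $(\sqrt N+\sqrt2\,a_c\cos2\theta+\sqrt2\,a_s\sin2\theta)/\sqrt{2\pi}$. To linear order in the fluctuations,
\begin{equation}
G=\E\sqrt N\,(X_c\cos\nu t+X_s\sin\nu t).
\end{equation}
Both modes have $e_k=2\hbar/mR^2$ and $\omega_k\simeq2c_s/R$. At $\nu=\omega_k$ each is driven with $u=(\E/\hbar)\sqrt{Ne_k/\omega_k}$. Adding \eqref{drive} for the two modes,
\begin{equation}
H_\epsilon=\frac{\E^2e_k}{\hbar\mu}\,NT\tau=\frac{\Omega^4R^2}{8c_s^2}\,NT\tau .
\end{equation}
A linearly polarized wave has a co-rotating component of half the amplitude, and its other component is off resonance. This divides $H_\epsilon$ by four and gives \eqref{ring}.

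\end{document}
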